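# Transference in quantum probability without identical distribution, down to $L_0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Junge and Parcet compared sums of independent noncommutative random variables with sums of their free copies, in $L_p$ for $1\le p\le 2$ and in $L_p(\ell_q)$ for $1\le p\le q\le\infty$. They assumed that the variables are identically distributed and top-subsymmetric, and asked whether identical distribution is needed. We remove both assumptions from both theorems. We also extend the first theorem to all $0<p\le2$, with the optimal order of the constant, and in the tracial case to all concave functions of $|x|^2$. No centering, symmetry or random signs are required. Consequences include Rosenthal inequalities for $0<p\le 1$ and a three-series theorem over an arbitrary subalgebra.

## 1. Introduction

### Setting

Let $\mathcal N\subset\mathcal M_k\subset\mathcal A$, $1\le k\le n$, be von Neumann algebras with a common unit. We work in one of two settings.

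* *Tracial setting.* $\mathcal A$ has a normal faithful trace $\tau$ that is semifinite on $\mathcal N$. We write $L_0$ for the $\tau$-measurable operators.
* *State setting.* $\mathcal A$ has a normal faithful state $\varphi$ whose modular group preserves $\mathcal N$ and each $\mathcal M_k$. Here $L_p$ is the Haagerup space.

Let $E$ and $E_k$ be the invariant conditional expectations onto $\mathcal N$ and $\mathcal M_k$. Let $\mathcal A_k$ be generated by $\mathcal M_1,\dots,\mathcal M_k$, with $\mathcal A_0=\mathcal N$. We always assume that $(\mathcal M_k)$ is **independent** over $\mathcal N$:
$$E(ab)=E(a)E(b)\qquad(a\in\mathcal A_{k-1},\ b\in\mathcal M_k).$$
This is the increasing independence of [JP].

A second independent family $\mathcal N\subset\widetilde{\mathcal M}_k\subset\widetilde{\mathcal A}$ has the **same marginals** if there are isomorphisms $\mathcal M_k\to\widetilde{\mathcal M}_k$ that fix $\mathcal N$ and preserve $E$. We write $\tilde x_k$ for the image of $x_k$. The main example is the amalgamated free product $\widetilde{\mathcal A}=*_{\mathcal N}\mathcal M_k$.

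The letter $C$ denotes absolute constants, and $\sim$ means equivalence up to absolute constants.

### Known results

Suppose that the $\mathcal M_k$ are top-subsymmetric copies of one algebra and the $x_k$ are copies of one element. Building on Junge's case $p=1$ [J2], Junge and Parcet [JP, Theorems A and B] compared the $x_k$ with free copies $\tilde x_k$:

* $\mathbb E\|\sum\varepsilon_kx_k\|_p\sim\mathbb E\|\sum\varepsilon_k\tilde x_k\|_p$ for $1\le p\le2$. The signs can be dropped for symmetric copies.
* $\|(x_k)\|_{L_p(\ell_q)}\sim\|(\tilde x_k)\|_{L_p(\ell_q)}$ for $1\le p\le q\le\infty$.

Their Problem 1 asks whether these statements hold without identical distribution. Their Problem 2 asks whether the corresponding Rosenthal inequalities are then singular at $p=1$. Even for copies, their explicit formula for the mixed norm has constants that blow up as $(p,q)\to(1,\infty)$ [JP, Remarks 2.3 and 5.7].

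For general independent variables, the Burkholder–Rosenthal inequalities of Junge and Xu [JX1, JX2] give scalar transference for $p>1$, with constants unbounded as $p\to1$. Jiao, Osękowski, Wu and Zuo [JOWZ] recently obtained the sharp order $p/\log p$, as $p\to\infty$, in the tracial Burkholder inequality. Since this order is unbounded, duality does not reach $p=1$.

In the tracial setting, Johnson–Schechtman inequalities for noncommutative independent variables were proved by Jiao, Sukochev and Zanin [JSZ]. Cadilhac and Ricard [CR] improved them as part of their study of amalgamated free sums in fully symmetric Banach spaces.

Below $p=1$, the results with operator coefficients known to me concern Khintchine sums $\sum\xi_k\otimes b_k$. Pisier and Ricard [PR] proved the Khintchine inequality for $0<p<1$, with a constant depending on $p$. Cadilhac [C] extended it to interpolation spaces.

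### New results

In Theorems 1 and 2, $(\widetilde{\mathcal M}_k)$ is any independent family with the same marginals as $(\mathcal M_k)$. The two families can be exchanged, so the comparisons are two-sided.

**Theorem 1.**

(a) *In the tracial setting, let $\Phi:[0,\infty)\to[0,\infty)$ be concave and nondecreasing, with $\Phi(0)=0$. For all $x_k\in L_0(\mathcal M_k)$,*
$$\tau\,\Phi\Big(\Big|\sum_k x_k\Big|^2\Big)\le C\,\tau\,\Phi\Big(\Big|\sum_k\tilde x_k\Big|^2\Big).$$

(b) *In either setting, for all $0<p\le2$ and $x_k\in L_p(\mathcal M_k)$,*
$$\Big\|\sum_k x_k\Big\|_p^p\le C\,\Big\|\sum_k\tilde x_k\Big\|_p^p .$$

The resulting constant $C^{1/p}$ for the quasi-norms has the optimal order. For two classical signs, $\|\varepsilon_1+\varepsilon_2\|_p=2^{1-1/p}$. The sum of two free signs is distributed as $2\cos\theta$, whose $L_p$ quasi-norm is at least its geometric mean $1$.

Next let $1\le p<q\le\infty$ and $1/r=1/p-1/q$. (The case $p=q$ is trivial.) For a sequence $y=(y_k)$, write $\|y\|_q$ for its norm in $\ell_q^n(L_q)$. The norm of $L_p(\mathcal A;\ell_q^n)$ is
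$$\|x\|_{L_p(\ell_q)}=\inf\{\|a\|_{2r}\|y\|_q\|b\|_{2r}:\ x_k=ay_kb\}.$$
We use two kinds of *outer factors* $a=(a_k)$:

* kind 1: all $a_k$ equal one element of $L_{2r}(\mathcal N)$, and $|a|_1$ is its norm;
* kind 2: $a_k\in L_{2r}(\mathcal M_k)$, and $|a|_2=(\sum_k\|a_k\|_{2r}^{2r})^{1/2r}$.

Let $\|x\|_{ij}$ be the infimum of $|a|_i\|y\|_q|b|_j$ over all factorizations $x_k=a_ky_kb_k$ with $y_k\in L_q(\mathcal M_k)$, $a$ of kind $i$ and $b$ of kind $j$. Put
$$\|x\|_{K_{p,q}}=\inf\Big\{\sum_{i,j=1}^2\|x^{ij}\|_{ij}:\ x=\sum_{i,j=1}^2x^{ij}\Big\}.$$
This is the four-term norm of [JP], written for general sequences. It depends only on the marginals.

**Theorem 2.** *In the state setting, for all $1\le p<q\le\infty$ and $x_k\in L_p(\mathcal M_k)$,*
$$\|x\|_{L_p(\ell_q)}\le\|x\|_{K_{p,q}}\le C\|x\|_{L_p(\ell_q)} .$$
*In particular $\|x\|_{L_p(\ell_q)}\sim\|\tilde x\|_{L_p(\ell_q)}$.*

Theorem 1 comes from a quantitative three-series theorem. Let $\operatorname{rk}x$ be the trace of the support of $|x|$, and put
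$$\rho(x)=\tau\min(1,|x|^2).$$

**Theorem 3.** *Let $\tau$ be finite and $x_k\in L_0(\mathcal M_k)$. Let $\kappa(x)$ be the infimum of*
$$\tau(1-e)+\sum_k\operatorname{rk}(ex_ke-z_k)+\sum_k\|z_k-Ez_k\|_2^2+\Big\|\sum_kEz_k\Big\|_2^2\tag{1}$$
*over all projections $e\in\mathcal N$ and all $z_k\in L_2(\mathcal M_k)$. Then*
$$\tfrac12\,\rho\Big(\sum_kx_k\Big)\le\kappa(x)\le C\rho\Big(\sum_kx_k\Big).$$

**Theorem 4.** *Let $x_k\in L_p(\mathcal M_k)$.*

(a) *In the tracial setting, for $0<p\le1$,*
$$\Big\|\sum_kx_k\Big\|_p^p\sim\inf\Big\{\Big\|\sum_ka_k\Big\|_p^p+\sum_k\|d_k\|_p^p+\tau\Big[\Big(\sum_kE(c_k^*c_k)\Big)^{p/2}\Big]+\tau\Big[\Big(\sum_kE(r_kr_k^*)\Big)^{p/2}\Big]\Big\}.$$
*The infimum runs over $x_k=a_k+d_k+c_k+r_k$ with $a_k\in L_p(\mathcal N)$, $d_k\in L_p(\mathcal M_k)$, $c_k,r_k\in L_2(\mathcal M_k)$ and $Ec_k=Er_k=0$.*

(b) *In the state setting, for $1\le p\le2$ and $Ex_k=0$,*
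$$\Big\|\sum_kx_k\Big\|_p\sim\inf_{x_k=d_k+c_k+r_k}\Big(\sum_k\|d_k\|_p^p\Big)^{1/p}+\Big\|\Big(\sum_kE(c_k^*c_k)\Big)^{1/2}\Big\|_p+\Big\|\Big(\sum_kE(r_kr_k^*)\Big)^{1/2}\Big\|_p,$$
*with the conditional square functions understood as in* [JX1].

Theorems 1, 2 and 4(b) settle Problems 1 and 2 of [JP] for arbitrary von Neumann algebras in the setting of that paper. Theorem 2 also removes the singularity at $(1,\infty)$. Section 5 derives the Khintchine inequality with the optimal order $C^{1/p}$ as $p\to0$, and a criterion for convergence in measure.

## 2. Preliminaries

Let $F_k$ be the conditional expectation onto $\mathcal A_k$. Independence says that $F_{k-1}=E$ on $\mathcal M_k$ and $E_k=E$ on $\mathcal A_{k-1}$. In particular $E_j=E$ on $\mathcal M_k$ for $j\ne k$. By orthogonality, the last two terms of (1) add up to $\|\sum z_k\|_2^2$.

**Lemma 5.** *Let $y_k\in\mathcal M_k$ be self-adjoint with $Ey_k=0$, and let $Y=\sum y_k$.*

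(a) $E_j(Y^2)=y_j^2+\sum_{k\ne j}E(y_k^2)$.

(b) *If $\tau$ is finite, $\|y_k\|\le1$ and $\sigma=\sum E(y_k^2)\le1$, then $\tau(Y^4)\le16\,\tau(Y^2)$.*

*Proof.* (a) It suffices to show $E_j(y_iy_k)=0$ for $i<k$. If $j<k$, apply $F_{k-1}$ first. If $j=k$, the expression equals $E(y_i)y_k=0$. If $j>k$, it equals $E(y_iy_k)=0$.

(b) With $Y_k=y_1+\dots+y_k$,
$$Y^2=\sigma+\sum_k\big(y_k^2-E(y_k^2)\big)+\sum_kY_{k-1}y_k+\sum_ky_kY_{k-1}.$$
Each of the three sums consists of martingale differences. Also $\|Y_{k-1}y_k\|_2^2=\tau(E(Y_{k-1}^2)y_k^2)\le\tau(y_k^2)$. So each of the four terms has squared $L_2$ norm at most $\tau(\sigma)=\tau(Y^2)$. ∎

We use the standard properties of the singular numbers $\mu_t$ [FK]. We have
$$\rho(x)=\min_d\{\operatorname{rk}d+\|x-d\|_2^2\},\tag{2}$$
with the minimum attained at $d=x1_{(1,\infty)}(|x|)$. Indeed, $\rho(x)=\int_0^\infty\min(1,\mu_t(x)^2)\,dt$ and $\mu_{t+\operatorname{rk}d}(x)\le\mu_t(x-d)$.

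The following inequalities will be used without comment. Here $e$ is a projection.
$$\rho(x+d)\le\rho(x)+\operatorname{rk}d,\qquad\rho(x+y)\le2\rho(x)+2\rho(y),$$
$$\rho(axb)\le\max(1,\|a\|\|b\|)^2\rho(x),\qquad\operatorname{rk}(x-exe)\le2\tau(1-e).$$

We call (1) the *cost* of the pair $(e,z)$. If $e'\le e$ is a projection of $\mathcal N$, then *compressing* the pair to $(e',(e'z_ke'))$ increases no term of (1) except the first.

## 3. Proof of Theorem 3

In this section $\tau$ is finite and $S=\sum x_k$. For any pair $(e,z)$, the operator $S-\sum z_k$ has rank at most $2\tau(1-e)+\sum\operatorname{rk}(ex_ke-z_k)$. So (2) gives $\rho(S)\le2\kappa(x)$.

For the converse we treat symmetric variables first, and then remove the symmetry with an operator-valued median.

### 3.1. Rescaling

The next lemma is the key step. Its equation is a truncated variant of the matrix Dyson equation [HRS]. We solve it by the classical contraction argument in Thompson's metric.

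**Lemma 6.** *Let $x_k\in\mathcal M_k$ be self-adjoint and let $\delta>0$. There is an invertible $m\in\mathcal N$ with $0\le m\le1$ such that the elements $u_k=m^{1/2}x_km^{1/2}$ satisfy*
$$\sum_kE\Big(\frac{u_k^2}{1+u_k^2}\Big)=\delta(1-m).$$

*Proof.* Put $L=\delta^{-1}\sum\|x_k\|^2$ and $X=\{w\in\mathcal N:1\le w\le1+L\}$. For $w\in X$ let
$$\Psi(w)=\delta^{-1}\sum_kE\big[x_k(w+x_kw^{-1}x_k)^{-1}x_k\big].$$
Then $0\le\Psi(w)\le L$, so $1+\Psi$ maps $X$ into itself. The metric
$$d(w,w')=\min\{t\ge0:e^{-t}w\le w'\le e^tw\}$$
is equivalent on $X$ to the norm metric, and hence complete.

Let $t=d(w,w')$, so that $t\le\log(1+L)$. Then $w'+x_kw'^{-1}x_k\ge e^{-t}(w+x_kw^{-1}x_k)$. Hence $\Psi(w')\le e^t\Psi(w)$, and
$$1+\Psi(w')\le\frac{1+Le^t}{1+L}\,\big(1+\Psi(w)\big).$$
The same holds with $w$ and $w'$ exchanged. The function $\log\frac{1+Le^t}{1+L}$ vanishes at $0$, and its derivative on $[0,\log(1+L)]$ is bounded by a constant less than $1$. So $1+\Psi$ is a strict contraction and has a fixed point $w$.

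Put $m=w^{-1}$. Then $(w+x_kmx_k)^{-1}=m^{1/2}(1+u_k^2)^{-1}m^{1/2}$. Multiplying $w=1+\Psi(w)$ by $m^{1/2}$ on both sides gives the claim. ∎

### 3.2. Symmetric variables

Call $x_k\in\mathcal M_k$ *symmetric* if some trace-preserving automorphism of $\mathcal M_k$ fixes $\mathcal N$ pointwise and sends $x_k$ to $-x_k$.

**Proposition 7.** *If the $x_k\in\mathcal M_k$ are self-adjoint and symmetric, there is a projection $e\in\mathcal N$ with*
$$\tau(1-e)+\sum_k\rho(ex_ke)\le C\rho(S).$$

*Proof.* Apply Lemma 6 with $\delta=1/96$. The sum $U=\sum u_k=m^{1/2}Sm^{1/2}$ satisfies $\rho(U)\le\rho(S)$. Put
$$f_k=1_{(1,\infty)}(|u_k|),\qquad y_k=u_k(1-f_k),\qquad Y=\sum_ky_k,$$
$$\Lambda=\sum_k\tau(f_k),\qquad V=\sum_k\tau(y_k^2).$$
By symmetry $Ey_k=0$. The operator $f_k+y_k^2=\min(1,u_k^2)$ lies between $u_k^2/(1+u_k^2)$ and twice that. Therefore
$$\sum_kE(f_k+y_k^2)\le2\delta,\qquad\delta\,\tau(1-m)\le\Lambda+V=\sum_k\rho(u_k).\tag{3}$$

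*Large parts.* Work in $M_n(\mathcal A)$ with the trace $\operatorname{Tr}\otimes\tau$, and identify $\mathcal A$ with the $(1,1)$ corner. Let
$$R=\sum_ke_{1k}\otimes f_k,\qquad P=\sum_ke_{kk}\otimes f_k,\qquad D=\sum_ke_{kk}\otimes u_kf_k,\qquad G=R^*R.$$
Then $U=RDR^*+Y$, $G=PGP$ and $\rho(D)=\Lambda$. Using (3), Lemma 5(a) and $f_jy_j=0$, we get
$$\|G-P\|_2^2=\sum_{j\ne k}\tau\big(f_jE(f_k)\big)\le2\delta\Lambda,$$
$$\|R^*Y\|_2^2=\sum_j\tau(f_jY^2)=\sum_{j\neq k}\tau\big(f_jE(y_k^2)\big)\le2\delta\Lambda .$$

Let $Q=1_{[1/2,\infty)}(G)\le P$. By Chebyshev's inequality, $P-Q$ has trace at most $8\delta\Lambda$. Hence $\operatorname{rk}(D-QDQ)\le16\delta\Lambda$.

Put $W=QG^{-1}R^*$, with the inverse taken on the range of $Q$. Then $WR=Q$ and $\|W\|^2=\|QG^{-1}\|\le2$. Consequently
$$QDQ=WUW^*-WYW^*,\qquad\|WYW^*\|_2^2\le8\|R^*Y\|_2^2\le16\delta\Lambda.$$
It follows that
$$\Lambda=\rho(D)\le16\delta\Lambda+2\rho(WUW^*)+32\delta\Lambda\le8\rho(U)+\tfrac12\Lambda .$$
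So $\Lambda\le16\rho(S)$.

*Small parts.* Since $\operatorname{rk}(U-Y)\le\Lambda$, we have $\rho(Y)\le17\rho(S)$. Apply the inequality $t\le32\min(1,t)+t^2/32$ to $Y^2$. By Lemma 5(b), $V\le32\rho(Y)+V/2$. Hence $\Lambda+V\le C\rho(S)$.

*Conclusion.* Let $e=1_{[1/2,1]}(m)$. Then $\tau(1-e)\le2\tau(1-m)$. Since $ex_ke=(em^{-1/2})u_k(m^{-1/2}e)$, we also have $\rho(ex_ke)\le4\rho(u_k)$. Now use (3). ∎

### 3.3. Medians

We use the subordination theorem of Belinschi, Mai and Speicher [BMS, Theorem 2.2] at the point $i$. Let $X_1,X_2$ be bounded, self-adjoint and free over $\mathcal N$. There is exactly one pair $\omega_1,\omega_2\in\mathcal N$ with positive invertible imaginary parts such that
$$E[(\omega_1-X_1)^{-1}]=E[(\omega_2-X_2)^{-1}]=(\omega_1+\omega_2-i)^{-1}.\tag{4}$$
Moreover $\operatorname{Im}\omega_j\ge1$, and the common value in (4) is $E[(i-X_1-X_2)^{-1}]$. In [BMS], uniqueness is stated as uniqueness of the fixed point $\omega_1$ of $w\mapsto i+h_2(i+h_1(w))$, where $h_j(w)=E[(w-X_j)^{-1}]^{-1}-w$.

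**Lemma 8.** *Let $x\in\mathcal M_k$ be self-adjoint, and let $x',x''$ be its two copies in $\mathcal M_k*_{\mathcal N}\mathcal M_k$. There is a self-adjoint $a\in\mathcal N$ with $\rho(x-a)\le7\rho(x'-x'')$.*

*Proof.* Take $X_1=x'$ and $X_2=-x''$, and put $T=x'-x''$. Taking adjoints in (4) shows that $(-\omega_2^*,-\omega_1^*)$ is also a solution. So $\omega_2=-\omega_1^*$.

Write $\omega_1=a+ib$ with $a=a^*$ and $b\ge1$. Then
$$E[(a+ib-x)^{-1}]=E[(i-T)^{-1}]=-i(2b-1)^{-1}.$$
For $u=b^{-1/2}(x-a)b^{-1/2}$ this gives $E[(i-u)^{-1}]=-ib(2b-1)^{-1}$. Taking imaginary parts,
$$E\Big(\frac{u^2}{1+u^2}\Big)=\frac{b-1}{2b-1}=\frac12E\Big(\frac{T^2}{1+T^2}\Big).$$
Let $\eta$ be the trace of this element. Then $\rho(u)\le2\eta\le\rho(T)$. The projection $f=1_{[1,2]}(b)$ satisfies $\tau(1-f)\le3\eta$. Since $f(x-a)f=(fb^{1/2})u(b^{1/2}f)$,
$$\rho(x-a)\le2\tau(1-f)+4\rho(u)\le14\eta\le7\rho(T).\qquad∎$$

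### 3.4. The general case

First let the $x_k$ be bounded and self-adjoint. In $\mathcal A*_{\mathcal N}\mathcal A$, let $\mathcal B_k$ be generated by the two copies of $\mathcal M_k$.

The $\mathcal B_k$ are independent over $\mathcal N$. To see this, let $w=w_1\cdots w_l$, $l\ge1$, be a reduced word in the copies of $\mathcal M_k$. Let $v$ be an element of $\mathcal N$ or a reduced word in the copies of $\mathcal A_{k-1}$. It suffices to show $E(v^*w)=0$. By freeness this holds unless $v=v_1\cdots v_l$ has the same length and pattern as $w$. In that case
$$E(v^*w)=E\big(v_l^*\cdots E(v_1^*w_1)\cdots w_l\big),$$
and $E(v_1^*w_1)=0$ by independence.

The element $x_k'-x_k''\in\mathcal B_k$ is symmetric, by the flip automorphism. Also $\rho(S'-S'')\le4\rho(S)$. Apply Proposition 7 to these differences, and then Lemma 8 to each $ex_ke$. We obtain a projection $e\in\mathcal N$ and self-adjoint $a_k\in\mathcal N$ with
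$$\tau(1-e)+\sum_k\rho(ex_ke-a_k)\le C\rho(S).$$
By (2) we can write $ex_ke-a_k=d_k+v_k$, with $d_k,v_k\in\mathcal M_k$ self-adjoint and $\operatorname{rk}d_k+\|v_k\|_2^2=\rho(ex_ke-a_k)$. For $z_k=a_k+v_k$, the first three terms of (1) are at most $C\rho(S)$.

For the last term, note that
$$A:=\sum_kEz_k=eSe-\sum_kd_k-\sum_k(z_k-Ez_k).$$
Hence $\rho(A)\le C\rho(S)$. The projection $f=1_{[-1,1]}(A)\in\mathcal N$ satisfies $\tau(1-f)+\|fA\|_2^2=\rho(A)$. So the compression of $(e,z)$ to $e\wedge f$ has cost at most $C\rho(S)$.

For bounded $x_k$ that are not self-adjoint, apply this to $e_{12}\otimes x_k+e_{21}\otimes x_k^*$ over $M_2(\mathcal N)$. We get a pair $(\hat e,\hat z)$ of cost at most $C\rho(S)$. Define projections $g_i\in\mathcal N$ by $\hat e\wedge(e_{ii}\otimes1)=e_{ii}\otimes g_i$, and let $e=g_1\wedge g_2$. Then
$$1\otimes e\le\hat e,\qquad\tau(1-e)\le2(\operatorname{Tr}\otimes\tau)(1-\hat e).$$
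Compressing to $1\otimes e$ and taking $(1,2)$ entries gives $\kappa(x)\le C\rho(S)$.

Finally, measurable $x_k$ can be made bounded by perturbations of arbitrarily small total rank $\epsilon$. This changes $\kappa(x)$ and $\rho(S)$ by at most $\epsilon$. Theorem 3 is proved. ∎

## 4. Proof of Theorem 1

Write $S=\sum x_k$ and $\tilde S=\sum\tilde x_k$.

(a) The quantity $\kappa$ depends only on the marginals. So for finite traces Theorem 3 gives
$$\rho(S)\le C\rho(\tilde S).\tag{5}$$

In the semifinite case, let $f\in\mathcal N$ be a projection of finite trace. The algebras $f\mathcal M_kf$ are independent over $f\mathcal Nf$. Hence $\rho(fSf)\le C\rho(f\tilde Sf)\le C\rho(\tilde S)$. As $f\uparrow1$ we have $\mu_t(fSf)\uparrow\mu_t(S)$, and (5) follows.

By scaling, (a) holds for $\Phi(t)=\min(t,s)$ with any $s>0$. By monotone convergence it holds for $t$ and for $1_{\{t>0\}}$. Every $\Phi$ as in the statement has the form
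$$\Phi(t)=\alpha1_{\{t>0\}}+\beta t+\int_{(0,\infty)}\min(t,s)\,d\lambda(s),$$
with $\alpha,\beta\ge0$ and $\lambda$ a positive measure. This proves (a).

(b) In the tracial setting take $\Phi(t)=t^{p/2}$. In the state setting the case $p=2$ is an equality, so let $p<2$.

Pass to the crossed products $\widehat{\mathcal N}\subset\widehat{\mathcal M}_k\subset\widehat{\mathcal A}$ by the modular group, with implementing unitaries $\lambda(t)$. Their canonical traces are compatible. The trace-preserving expectation onto $\widehat{\mathcal N}$ is given by $\hat E(a\lambda(t))=E(a)\lambda(t)$; see [JX1, §2]. For $a\in\mathcal A_{k-1}$ and $b\in\mathcal M_k$,
$$\hat E\big(\lambda(s)a\,b\lambda(t)\big)=\lambda(s)E(a)E(b)\lambda(t).$$
By normality, the $\widehat{\mathcal M}_k$ are independent over $\widehat{\mathcal N}$. The same holds for the second family. The isomorphisms between the marginals preserve the states, so they extend to the crossed products. Thus (5) applies there.

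An element $x$ of the Haagerup space $L_p$ has $\mu_t(x)=t^{-1/p}\|x\|_p$ [FK, Lemma 4.8]. Therefore
$$\rho(x)=\frac2{2-p}\|x\|_p^p .$$
The factor $2/(2-p)$ cancels in (5), which proves (b). ∎

## 5. Rosenthal, Khintchine and three-series theorems

### Proof of Theorem 4

For free variables, (b) is the dual form of the free Rosenthal inequality of Junge, Parcet and Xu [JPX], whose constants are absolute; see also [JP, Remark 1.4]. Theorem 1(b) transfers it to all independent families.

We prove (a). For every decomposition, $\|S\|_p^p$ is at most the expression in braces. This follows from the $p$-triangle inequality, the identity $E|\sum c_k|^2=\sum E(c_k^*c_k)$, and Jensen's inequality $\tau(B^{p/2})\le\tau((EB)^{p/2})$.

For the converse it suffices to bound the $d$, $c$ and $r$ terms by $C\|S\|_p^p$. Indeed, the same facts then bound $\sum a_k=S-\sum(d_k+c_k+r_k)$.

Approximation errors can be absorbed in the $d_k$. So we may assume that $\tau$ is finite and the $x_k$ are bounded. If $S=0$, then $x_k=Ex_k$ by orthogonality and we take $a_k=x_k$. Assume $S\ne0$.

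*Choosing a pair at each scale.* Put $t_j=2^{j/p}$. Since $p\le1$, we have $\sum_{j\in\mathbb Z}2^j\min(1,s^2/t_j^2)\le4s^p$ for $s\ge0$. Hence
$$\sum_j2^j\rho(S/t_j)\le4\|S\|_p^p .$$
Choose $j_0<j_1$ with $2^{j_0}\tau(1)\le\|S\|_p^p$ and $t_{j_1}\ge\|S\|_\infty$. Let $(e_{j_0},z^{j_0})=(0,0)$ and $(e_{j_1},z^{j_1})=(1,x)$. For $j_0<j<j_1$, choose $(e_j,z^j)$ by applying Theorem 3 to $x/t_j$. The numbers
$$\kappa_j=\tau(1-e_j)+\sum_k\operatorname{rk}(e_jx_ke_j-z^j_k)+t_j^{-2}\Big\|\sum_kz_k^j\Big\|_2^2\tag{6}$$
then satisfy $\sum2^j\kappa_j\le C\|S\|_p^p$. The decreasing sequence $K_j=\sum_{i\ge j}\kappa_i$ also satisfies $\sum2^jK_j\le C\|S\|_p^p$.

Compress the $j$-th pair to $\bigwedge_{i\ge j}e_i$ and keep the notation. Now the $e_j$ increase from $0$ to $1$, we have $z_k^j=e_jz_k^je_j$, and the right side of (6) is at most $K_j$.

*Triangular decomposition.* We use a splitting familiar from Randrianantoanina's weak-type martingale inequalities [R]. Put
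$$\Delta_j=e_j-e_{j-1},\qquad w_k^j=e_{j-1}z_k^je_{j-1}-z_k^{j-1}.$$
By telescoping,
$$x_k=\sum_{j_0<j\le j_1}\big(z_k^j\Delta_j+\Delta_jz_k^je_{j-1}+w_k^j\big).$$
Write $\mathring z=z-Ez$, and set
$$c_k=\sum_j\mathring z_k^j\Delta_j,\qquad r_k=\sum_j\Delta_j\mathring z_k^je_{j-1}.$$
For $B=\sum E(c_k^*c_k)$ we have $\tau(\Delta_jB)\le t_j^2K_j$. Also $\tau(\Delta_j)\le K_{j-1}$. By Hölder's inequality,
$$\tau(B^{p/2})\le\sum_j\tau(\Delta_j)^{1-p/2}\tau(\Delta_jB)^{p/2}\le\sum_j2^jK_{j-1}\le C\|S\|_p^p .$$
The row term is estimated in the same way.

*The diagonal term.* Put $\eta_{kj}=\operatorname{rk}w_k^j+t_j^{-2}\|\mathring w_k^j\|_2^2$. Since
$$w_k^j=e_{j-1}(z_k^j-e_jx_ke_j)e_{j-1}+(e_{j-1}x_ke_{j-1}-z_k^{j-1}),$$
we have $\sum_k\operatorname{rk}w_k^j\le2K_{j-1}$. The definition of $w_k^j$ gives $\sum_k\|\mathring w_k^j\|_2^2\le4t_j^2K_{j-1}$. So $\sum_k\eta_{kj}\le6K_{j-1}$.

By (2), $\rho(Ew_k^j/t_j)\le\eta_{kj}$. Applying (2) in $\mathcal N$, we find $a_k^j\in L_2(\mathcal N)$ with
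$$\operatorname{rk}a_k^j+t_j^{-2}\|Ew_k^j-a_k^j\|_2^2\le\eta_{kj}.$$
The element $d_k^j=w_k^j-a_k^j$ has rank at most $2\eta_{kj}$ and $L_2$ norm at most $2t_j\eta_{kj}^{1/2}$. By Hölder's inequality, $\|d_k^j\|_p^p\le4\cdot2^j\eta_{kj}$.

Thus $d_k=\sum_jd_k^j$ satisfies $\sum\|d_k\|_p^p\le C\|S\|_p^p$. The remainder $a_k=x_k-d_k-c_k-r_k$ lies in $L_2(\mathcal N)$. ∎

### Two consequences

**Corollary 9.** *Let $\mathcal N$ be semifinite, $0<p\le1$ and $b_k\in L_p(\mathcal N)$. Then*
$$\inf_{b_k=c_k+r_k}\Big\|\Big(\sum_kc_k^*c_k\Big)^{1/2}\Big\|_p^p+\Big\|\Big(\sum_kr_kr_k^*\Big)^{1/2}\Big\|_p^p\le C\,\mathbb E\Big\|\sum_k\varepsilon_kb_k\Big\|_p^p .$$

This is the Pisier–Ricard inequality with a constant independent of $p$. The example $b_1=b_2=1$ shows that the resulting order $C^{1/p}$ for the quasi-norms is optimal.

*Proof.* Apply Theorem 4(a) to $x_k=\varepsilon_kb_k$. The centered terms have the form $\varepsilon_kc_k$ and $\varepsilon_kr_k$. Taking odd parts in $\varepsilon_k$ gives $b_k=\delta_k+c_k+r_k$, where $\delta_k=\frac12(d_k(1)-d_k(-1))$. We have $\|\delta_k\|_p^p\le2\|d_k\|_p^p$. Absorb $(\delta_k)$ in the column term, using the $p$-triangle inequality in $L_p(M_n(\mathcal N))$. ∎

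**Corollary 10.** *Let $\tau$ be finite, let $(\mathcal M_k)_{k\ge1}$ be independent, and let $x_k\in L_0(\mathcal M_k)$. The following are equivalent.*

1. *$\sum x_k$ converges in measure.*
2. *The series of free copies $\sum\tilde x_k$ converges in measure.*
3. *For every $\epsilon>0$ there are a projection $e\in\mathcal N$ with $\tau(1-e)\le\epsilon$ and elements $z_k\in L_2(\mathcal M_k)$ such that $\sum\operatorname{rk}(ex_ke-z_k)<\infty$, $\sum\|z_k-Ez_k\|_2^2<\infty$, and $\sum Ez_k$ converges in measure.*

*Proof.* Convergence in measure is convergence for $\rho$. So (5) gives $1\Leftrightarrow2$.

Under 3, the series $\sum ex_ke$ converges in measure. Hence $\limsup_{l,m\to\infty}\rho(\sum_{k=l}^mx_k)\le2\epsilon$, which gives 1.

Assume 1. By Theorem 3, a tail of the series splits into consecutive blocks such that the $j$-th block has a pair $(e_j,z)$ of cost at most $2^{-j}\epsilon$. Compress all pairs to $e=\bigwedge e_j$, and take $z_k=0$ before the first block. The two numerical series converge. Then $\sum Ez_k$ converges in measure, as a difference of convergent series. ∎

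## 6. Proof of Theorem 2

Here $1\le r<\infty$ and $q>1$. We use the following standard facts about Haagerup spaces.

* **(H1)** If $\xi\in L_{2r}$, $a\in L_r^+$ and $\xi\xi^*\le a$, then $\xi=a^{1/2}v$ for a contraction $v$ in the algebra. If $\xi\xi^*\le a+b$ with $a,b\in L_r^+$, then $\xi=a^{1/2}v+b^{1/2}w$ for contractions $v,w$.
* **(H2)** For bounded positive $u,v$, $0<\theta<1$ and $1\le s\le\infty$, we have $\|u^\theta\xi v^\theta\|_s\le\|\xi\|_s^{1-\theta}\|u\xi v\|_s^\theta$. This is the three lines lemma.
* **(H3)** $\|a\|_r^r+\|b\|_r^r\le\|a+b\|_r^r$ for $a,b\in L_r^+$ [FK].
* **(H4)** $\|Z^{1/r}H^{1/2r}\|_{2r}^{2r}\le\operatorname{tr}(Z^2H)$ for bounded positive $Z$ and $H\in L_1^+$. This is the Araki–Lieb–Thirring inequality [K].

For an outer factor $(a_k)$ of kind 2, put $a=(\sum(a_ka_k^*)^r)^{1/r}$. Then $a_ka_k^*\le a$ by operator monotonicity, and $\|a^{1/2}\|_{2r}=|(a_k)|_2$. By (H1) and its adjoint form, $\|x\|_{L_p(\ell_q)}\le\|x\|_{ij}$ for all $i,j$. The triangle inequality gives the first inequality of Theorem 2. We now prove the second.

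### 6.1. Conditioning a factorization

For $a\in L_r^+$ and $x\in L_p$, put
$$[x]_a=\inf\{\|y\|_q:x=a^{1/2}ya^{1/2}\}.$$
If such a $y$ exists, exactly one is supported on both sides by the support of $a$, and it attains the infimum. Clearly $[x]_{\lambda a}=\lambda^{-1}[x]_a$. By (H1), $[x]_a$ decreases as $a$ increases.

**Lemma 11.** $[x]_{(a_0+a_1)/2}\le\max([x]_{a_0},[x]_{a_1})$.

*Proof.* Suppose the right side is at most $1$, and put $a=a_0+a_1$. We show $[x]_a\le1/2$. Replacing $a_i$ by $a_i+\epsilon a$ and letting $\epsilon\to0$ at the end, we may assume that each $a_i$ dominates a positive multiple of $a$.

Work in the corner given by the support of $a$. There $a_i=a^{1/2}v_i^2a^{1/2}$, with $v_i$ positive and invertible and $v_0^2+v_1^2=1$. By polar decomposition and the uniqueness above, $x=a^{1/2}ya^{1/2}$ with
$$y=v_0y_0v_0=v_1y_1v_1,\qquad\|y_i\|_q\le1 .$$
The element $w=v_0v_1^{-1}$ is positive, $y_1=wy_0w$, and
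$$y=(v_0v_1)^{1/2}\,w^{1/2}y_0w^{1/2}\,(v_0v_1)^{1/2}.$$
Since $\|v_0v_1\|\le1/2$, (H2) gives $\|y\|_q\le1/2$. ∎

**Lemma 12.** *Let $a\in L_r(\mathcal A)^+$, and let $x\in L_p(\mathcal M_k)$ with $[x]_a<\infty$. Then $x=E_k(a)^{1/2}yE_k(a)^{1/2}$ for some $y\in L_q(\mathcal M_k)$ with $\|y\|_q\le[x]_a$. Moreover $E_k(a)\le E_k(a^r)^{1/r}$.*

*Proof.* Let $\pi_1,\pi_2,\dots$ be the embeddings of $\mathcal A$ into its infinite free power over $\mathcal M_k$. Put $T_N=\frac1N\sum_{j\le N}\pi_j$, with $N$ a power of $2$.

We claim that $T_N\to E_k$ pointwise in norm on $L_s(\mathcal A)$ for $1\le s<\infty$. By density, it suffices to consider $cD_\varphi^{1/s}$, where $c\in\mathcal A$ and $D_\varphi$ is the density of $\varphi$. The bounded sequence $c_N=T_Nc-E_kc$ has $\varphi(c_N^*c_N)=O(1/N)$ by orthogonality, so it tends to $0$ strongly. Hence $\|c_ND_\varphi^{1/s}\|_s\to0$ [J1, Lemma 2.3].

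Operator concavity gives $T_Na\le(T_N(a^r))^{1/r}$. Letting $N\to\infty$ proves the last assertion.

Each $\pi_j$ fixes $x$, so Lemma 11 gives $[x]_{T_Na}\le[x]_a$ in the free power. Apply (H1) to the inequality $T_Na\le E_ka+|T_Na-E_ka|$. This yields $y_N$ with $\|y_N\|_q\le[x]_a$ and
$$\|x-E_k(a)^{1/2}y_NE_k(a)^{1/2}\|_p\to0 .$$
Applying the expectation onto $\mathcal M_k$, we may assume $y_N\in L_q(\mathcal M_k)$. Take for $y$ a weak\* cluster point of $(y_N)$. ∎

### 6.2. Reduction to a majorization problem

Fix $x=(x_k)$, and write $[x]_a$ for the $\ell_q$ norm of $([x_k]_a)_k$. For $h\in L_r(\mathcal N)^+$ and $g_k\in L_r(\mathcal M_k)^+$, put
$$|h,g|_r=\Big(\|h\|_r^r+\sum_k\|g_k\|_r^r\Big)^{1/r}.$$
Define
$$\gamma=\inf\big\{\|([x_k]_{h+g_k})_k\|_{\ell_q}:\ |h,g|_r\le1\big\},$$
$$\nu_r(a)=\inf\big\{|h,g|_r:\ E_k(a)\le h+g_k\text{ for all }k\big\}.$$
By Lemma 12, whenever $[x]_a<\infty$,
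$$\gamma\le\nu_r(a)\,[x]_a .\tag{7}$$

Lemma 12 also allows the middle factors in the definition of $\gamma$ to be taken in $L_q(\mathcal M_k)$. Write $(h+g_k)^{1/2}=h^{1/2}v_k+g_k^{1/2}w_k$ by (H1) and expand. This gives $\|x\|_{K_{p,q}}\le4\gamma$.

If $x_k=\xi y_k\eta^*$ with $\|\xi\|_{2r}=\|\eta\|_{2r}=1$, then $a=\frac12(\xi\xi^*+\eta\eta^*)$ satisfies $\|a\|_r\le1$ and $[x]_a\le2\|y\|_q$. In particular $\gamma<\infty$, and it remains to prove
$$\gamma\le C[x]_a\qquad\text{for all }a\in L_r(\mathcal A)^+\text{ with }\|a\|_r\le1.\tag{8}$$

We need a dual description of $\nu_r$. Let $r'$ be the exponent conjugate to $r$. Let $\mathcal Z_r$ be the set of sums $Z=\sum z_k$ with
$$z_k\in L_{r'}(\mathcal M_k)^+,\qquad\|(z_k)\|_{r'}\le1,\qquad\Big\|\sum_kEz_k\Big\|_{r'}\le1 .$$
Then
$$\nu_r(a)\le\sup_{Z\in\mathcal Z_r}\operatorname{tr}(Za).\tag{9}$$

To see this, let $\omega(b)=\inf\{|h,g|_r:b_k\le h+g_k\}$ for self-adjoint $b=(b_k)$ in the $\ell_r$-sum of the spaces $L_r(\mathcal M_k)$. This functional is sublinear and bounded above by the norm. By Hahn–Banach, there is a linear functional $(z_k)$ of norm at most $1$ that lies below $\omega$ and agrees with it at $(E_ka)_k$. Since $\omega$ vanishes on negative sequences, $z_k\ge0$. Since $\omega(h,\dots,h)\le\|h\|_r$, we get $\|\sum Ez_k\|_{r'}\le1$. This proves (9).

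### 6.3. The case $r\ge3/2$

The Burkholder inequality of [JX1] concerns sums of martingale differences in $L_s$, $2\le s<\infty$. It bounds the norm of the sum by a constant times the largest of three quantities: the $L_s$ norms of the two conditional square functions, and the $\ell_s(L_s)$ norm of the differences. The constant is bounded for $2\le s\le6$.

Let $Z=\sum z_k\in\mathcal Z_r$. Apply this inequality with $s=2r'\le6$ to the differences $\varepsilon_k\otimes e_{k1}\otimes z_k^{1/2}$. The squared modulus of their sum is $e_{11}\otimes Z$. The squares of the conditional square functions are $e_{11}\otimes\sum Ez_k$ and $\sum e_{kk}\otimes Ez_k$. Hence $\|Z\|_{r'}\le C$.

By (9), $\nu_r(a)\le C$. Now (7) gives (8).

### 6.4. The case $1\le r\le3/2$

In this range $\nu_r(a)$ is not uniformly controlled by $\|a\|_r$. We interpolate between $a$ and an almost optimal weight, and then absorb a power of $\gamma$. This is in the spirit of the Maurey-type extrapolation used in [PR].

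Assume $\gamma>0$ and $[x]_a<\infty$. Choose $h,g$ with $|h,g|_r\le1$ that attain the infimum defining $\gamma$ up to a factor $2$. Put
$$H=h^r+\sum_kg_k^r .$$
Then $\operatorname{tr}H\le1$ and $h+g_k\le2H^{1/r}$. Hence $[x]_{H^{1/r}}\le4\gamma$.

Let $b=a+H^{1/r}$, so that $\|b\|_r\le2$. Write $H^{1/r}=b^{1/2}v^2b^{1/2}$, where $v$ is a positive contraction supported by the support of $b$. By polar decomposition,
$$x_k=b^{1/2}vy_kvb^{1/2},\qquad\|y\|_q\le4\gamma,\qquad\|(vy_kv)_k\|_q=[x]_b\le[x]_a .$$
Set
$$\theta=r/2\in[\tfrac12,\tfrac34],\qquad\xi=b^{1/2}v^\theta,\qquad c=\xi\xi^*\le b.$$
Then $x_k=\xi\,v^{1-\theta}y_kv^{1-\theta}\,\xi^*$. So (H1), (H2) and Hölder's inequality give
$$[x]_c\le(4\gamma)^\theta[x]_a^{1-\theta}.\tag{10}$$

**Claim.** $\nu_r(c)\le5$.

We first show $\nu_r(c)^r\le\nu_1(c^r)$. Suppose $E_k(c^r)\le h'+g_k'$ as in the definition of $\nu_1$. By Lemma 12,
$$E_k(c)\le(h'+g_k')^{1/r}=h'^{1/r}+g_k'',$$
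where $g_k''\ge0$ by operator monotonicity. By (H3), $\|g_k''\|_r^r\le\operatorname{tr}g_k'$. This gives the stated inequality.

By (9) with exponent $1$, it now suffices to show $\operatorname{tr}(Zc^r)\le5$ for every $Z=\sum z_k\in\mathcal Z_1$. Here $0\le z_k\le1$ and $\sum Ez_k\le1$.

Let $Y=\sum(z_k-Ez_k)$. Lemma 5(a) gives $E_j(Y^2)\le2$. Since $Z^2\le2+2Y^2$, we get $E_j(Z^2)\le6$ for every $j$. Each summand of $H$ lies in some $L_1(\mathcal M_j)^+$, so
$$\operatorname{tr}(Z^2H)\le6 .$$
Now $Z^{1/2}=(Z^{1/r})^\theta$. By (H2) and (H4),
$$\|Z^{1/2}\xi\|_{2r}^2\le\|b\|_r^{1-\theta}\,\|Z^{1/r}b^{1/2}v\|_{2r}^{r}=\|b\|_r^{1-\theta}\,\|Z^{1/r}H^{1/2r}\|_{2r}^{r}\le2^{1-\theta}\sqrt6 .$$
Therefore
$$\operatorname{tr}(Zc^r)=\operatorname{tr}\big(\xi^*Z\xi\,(\xi^*\xi)^{r-1}\big)\le\|Z^{1/2}\xi\|_{2r}^2\,\|c\|_r^{r-1}\le2^{r/2}\sqrt6<5 .$$
This proves the claim.

Applying (7) to $c$ and using (10), we obtain
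$$\gamma\le20\,\gamma^\theta[x]_a^{1-\theta}.$$
Since $0<\gamma<\infty$ and $1-\theta\ge1/4$, it follows that $\gamma\le20^4[x]_a$. This proves (8), and Theorem 2. ∎
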